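\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frf}{{\mathfrak f}}
\newcommand{\frj}{{\mathfrak j}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\tet}{{\mathfrak g_{\boxtimes}}}
\newcommand{\sld}{{\mathfrak{sl}_2}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The structure of the Tetrahedron algebra]{A short proof of the
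structure theorem for the Tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The identification of the Tetrahedron algebra with the three point
$\sld$ loop algebra, its decomposition into three Onsager algebras,
and its grading by Klein's $4$ group are derived from the defining
relations by a short argument, which assumes nothing about the Onsager
algebra. The identification is shown to hold only in characteristic
$0$, and the other results in any characteristic $\ne 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Hartwig and Terwilliger \cite{HT} attached a Lie algebra $\tet$ to the
edges of a tetrahedron. They proved, in characteristic $0$, that it is
isomorphic to the three point loop algebra
$\frg=\sld\otimes k[t,t^{-1},(1-t)^{-1}]$, and that it is a direct sum
of three copies of the Onsager algebra $\calO$ \cite{Onsager}.
Permutations of the vertices act on $\tet$, so Klein's $4$ group
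induces a $\bZ_2\times\bZ_2$-grading, and \cite[Problem 13.4]{HT} asks
for its components and for their relation to the three summands.
Elduque \cite{Eld} answered this question and shortened the proof of
the isomorphism. His main results (Corollary 1.18 and Theorem 2.2,
together with Proposition 1.15 and Corollary 2.3) are gathered in
Theorem \ref{th:main} below.

Both papers quote the hardest step from elsewhere: that the algebra
$\calO$, presented by the two Dolan--Grady relations, is spanned by
Onsager's elements. So does the recent work \cite{Lee} on bases of
$\calO$. This fact goes back to Perk \cite{Perk}, Davies \cite{Davies}
and Roan \cite{Roan}, and its direct proof is a long chain of
interlocking lemmas, written out in \cite[Section 2.3]{ElChaar}.
Another proof, by Stokman \cite{Stokman}, deduces it from the
Gabber--Kac theorem on the defining relations of Kac--Moody algebras.

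The proof given here includes this step, and in characteristic $0$ it
uses only linear algebra and partial fractions. As in \cite{HT}, a
spanning set of $\tet$ is shown to map to a basis of $\frg$. There are
two simplifications. First, the spanning property of Onsager's elements
is reduced to one induction, whose only obstruction is a central
element lying in the image of a diagonalizable inner derivation, and
hence equal to $0$. Second, the images in $\frg$ are not computed. One
leading coefficient gives surjectivity, injectivity and the directness
of the sum at the same time. The shift automorphism used in the
induction is the case $q=1$ of the one that Baseilhac and Kolb
\cite{BK}, following Damiani \cite{Damiani}, use to construct root
vectors and to prove their commutation relations. The basis
$\{u_0,u_1,u_2\}$ which describes the grading is Elduque's.

\smallskip

Throughout, $k$ is a field of characteristic $\ne2$, which is the
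hypothesis in \cite{Eld}. Under this hypothesis one assertion there
has to be corrected: \emph{the map $\tet\to\frg$ is not one-to-one in
prime characteristic}. Thus characteristic $0$ is the exact range of
the isomorphism. All the other parts of the theorem will be proved over
any such $k$.

Section 1 contains the statement and the computation of leading
coefficients. The induction is carried out in Section 2, and the
grading is obtained in Section 3. This completes the proof in
characteristic $0$. Section 4, which is not needed for that, treats
prime characteristic.

\section{A basis of the three point $\sld$ loop algebra}

The Lie algebra $\tet$ has generators $X_{ij}$, for distinct
$i,j\in\{0,1,2,3\}$, and relations
\begin{subequations}\label{eq:rel}
\begin{align}
&X_{ij}=-X_{ji},\label{eq:rel1}\\
&[X_{hi},X_{ij}]=2(X_{hi}+X_{ij}),\label{eq:rel2}\\
&(\ad X_{hi})^3X_{jl}=4[X_{hi},X_{jl}],\label{eq:rel3}
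\end{align}
\end{subequations}
where different letters denote different indices. The group $S_4$ acts
by permuting the indices. Put $\varphi=(123)$, let $\Omega$ be the
subalgebra generated by $X_{12}$ and $X_{03}$, and let
$\Omega'=\varphi(\Omega)$, $\Omega''=\varphi^2(\Omega)$. The Onsager
algebra $\calO$ has generators $a,b$ and relations
\[
(\ad a)^3b=4[a,b],\qquad (\ad b)^3a=4[b,a],
\]
so there is an epimorphism $\pi:\calO\to\Omega$ with $\pi(a)=X_{12}$
and $\pi(b)=X_{03}$.

Let $\calA=k[t,t^{-1},(1-t)^{-1}]$, $t'=1-t^{-1}$ and
$t''=(1-t)^{-1}$. By partial fractions, $1$ and the powers $t^n$,
$(t')^n$, $(t'')^n$ ($n\geq1$) form a basis of $\calA$. Regard
$\frg=\sld\otimes\calA$ as the traceless $2\times2$ matrices over
$\calA$. The basis
$x=\bigl(\begin{smallmatrix}-1&2\\0&1\end{smallmatrix}\bigr)$,
$y=\bigl(\begin{smallmatrix}-1&0\\-2&1\end{smallmatrix}\bigr)$,
$z=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$
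of $\sld$ satisfies $[x,y]=2(x+y)$, $[y,z]=2(y+z)$, $[z,x]=2(z+x)$.
The homomorphism $\Psi:\tet\to\frg$ of \cite{HT} is given by
\begin{equation}\label{eq:Psi}
\begin{aligned}
X_{12}&\mapsto x,&\qquad X_{03}&\mapsto yt+z(t-1),\\
X_{23}&\mapsto y,& X_{01}&\mapsto zt'+x(t'-1),\\
X_{31}&\mapsto z,& X_{02}&\mapsto xt''+y(t''-1).
\end{aligned}
\end{equation}
To see that it exists, take the column vectors $\ell_0=(1,t)$,
$\ell_1=(1,0)$, $\ell_2=(1,1)$, $\ell_3=(0,1)$, any two of which form
a basis of $\calA^2$ (compare the four flags in \cite{Hartwig}). The
matrix $M_{ij}$ assigned to $X_{ij}$ is the one with
$M_{ij}\ell_i=-\ell_i$ and $M_{ij}\ell_j=\ell_j$. Hence
\eqref{eq:rel1} holds, and \eqref{eq:rel3} follows from $M_{hi}^2=1$.
The traceless matrix $N=M_{hi}+M_{ij}$ kills $\ell_i$, so it takes
$\ell_h$ into $\calA\ell_i$. Thus $[M_{hi},N]=2N$, which is
\eqref{eq:rel2}.

Denote also by $\varphi$ the automorphism of $\frg$ which permutes
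both $x,y,z$ and $t,t',t''$ cyclically. Then $\Psi\varphi=\varphi\Psi$
by \eqref{eq:Psi}, so $\varphi$ permutes cyclically the elements
\[
u_0=\tfrac14\Psi(X_{02}+X_{31}),\quad
u_1=\tfrac14\Psi(X_{03}+X_{12}),\quad
u_2=\tfrac14\Psi(X_{01}+X_{23}).
\]
Finally, Klein's $4$ group $V$ is generated by $\tau_1=(12)(03)$ and
$\tau_2=(23)(01)$. Given an action of $V$ on $\frg$, write $\frt$,
$\frg_0$, $\frg_1$, $\frg_2$ for the subspaces on which
$(\tau_1,\tau_2)$ acts as $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$,
respectively.

\begin{theorem}\label{th:main}
With the notation above:
\begin{enumerate}
\item $\Psi$ is onto. It is an isomorphism if and only if $k$ has
characteristic $0$.
\item $\tet=\Omega\oplus\Omega'\oplus\Omega''$, and
$\pi:\calO\to\Omega$ is an isomorphism.
\item There is a unique action of $V$ by automorphisms of $\frg$ for
which $\Psi$ is equivariant. The set $\{u_0,u_1,u_2\}$ is an
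$\calA$-basis of $\frg$, and
\[
\frt=0,\qquad \frg_i=u_i\calA\quad(i=0,1,2).
\]
In particular $\frg_i$ is abelian, with $k$-basis
$\{u_i,u_it^n,u_i(t')^n,u_i(t'')^n:n\geq1\}$.
\item $\frg$ is the direct sum of the graded subalgebras
\[
\begin{split}
\Psi(\Omega)&=u_0(t-1)k[t]\oplus u_1k[t]\oplus u_2tk[t],\\
\Psi(\Omega')&=u_0t'k[t']\oplus u_1(t'-1)k[t']\oplus u_2k[t'],\\
\Psi(\Omega'')&=u_0k[t'']\oplus u_1t''k[t'']\oplus u_2(t''-1)k[t''].
\end{split}
\]
\end{enumerate}
\end{theorem}

The first step is \cite[Proposition 7.8]{HT}, proved by a variant of
the argument in \cite{Eld}. Let $P$ be the linear span of the $X_{ij}$.

\begin{lemma}\label{le:sum}
$\tet=\Omega+\Omega'+\Omega''$.
\end{lemma}
\begin{proof}
Call the right hand side $W$. By \eqref{eq:rel1} and \eqref{eq:rel2},
$\Omega+P$ is invariant under $\ad X_{12}$ and $\ad X_{03}$, and hence
under $\ad\Omega$. Thus $[P,\Omega]\subseteq\Omega+P\subseteq W$.
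Applying $\varphi$ gives $[P,W]\subseteq W$, so $W$ is an ideal which
contains the generators.
\end{proof}

In $\calO$, put $D=\ad a$ and define, as in \cite{Davies,Roan},
\begin{equation}\label{eq:an}
a_0=a,\qquad a_1=b,\qquad
a_{n+1}=a_{n-1}+\tfrac12[[b,a],a_n]\quad(n\geq1).
\end{equation}
Let $\calE$ be the family consisting of $a$ and of the elements $a_n$,
$Da_n$, $D^2a_n$ for $n\geq1$, and let $\psi=\Psi\pi:\calO\to\frg$.

\begin{proposition}\label{pr:basis}
The family $\psi(\calE)$ spans $\sld\otimes k[t]$ modulo $\sld$, and
the three families $\psi(\calE)$, $\varphi\psi(\calE)$,
$\varphi^2\psi(\calE)$ together form a $k$-basis of $\frg$. In
particular, $\Psi$ is onto.
\end{proposition}
\begin{proof}
Put $e=y+z$, so that $\psi(a)=x$ and $\psi(b)=et-z$. We have
\[
[x,e]=2(y-z),\qquad [x,[x,e]]=8x+4e,\qquad [[e,x],e]=-8e.
\]
By the last equality and \eqref{eq:an}, for $n\geq1$ the element
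$\psi(a_n)$ is a polynomial in $t$ with leading term $(-4)^{n-1}et^n$.
By the first two, $e$, $[x,e]$, $[x,[x,e]]$ form a basis of $\sld$.
Hence the images of $a_n$, $Da_n$, $D^2a_n$ are polynomials in $t$ of
degree $n$ whose leading coefficients form a basis of $\sld$. Applying
$\varphi$ and $\varphi^2$ gives the same for $t'$ and $t''$. The three
remaining elements are $x,y,z$. So our family is block triangular,
with invertible diagonal blocks, with respect to
\[
\frg=\sld\oplus\bigoplus_{n\geq1}
\bigl(\sld\,t^n\oplus\sld\,(t')^n\oplus\sld\,(t'')^n\bigr).\qedhere
\]
\end{proof}

\section{A spanning set of the Onsager algebra}

\begin{proposition}\label{pr:span}
If $k$ has characteristic $0$, then $\calE$ spans $\calO$.
\end{proposition}
\begin{proof}
Since $D^3-4D$ kills $a$ and $b$, the algebra $\calO$ is generated by
eigenvectors of the derivation $D$ with eigenvalues $0,\pm2$. Hence
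$D$ is diagonalizable, and $\calO=\bigoplus_{j\in\bZ}\ker(D-2j)$ is a
$\bZ$-grading. Let $\sigma$ be the automorphism which acts as $(-1)^j$
on $\ker(D-2j)$. Then
\[
\sigma a=a,\qquad \sigma b=b-\tfrac12D^2b,\qquad \sigma[b,a]=-[b,a].
\]
Let $\rho$ be the automorphism which interchanges $a$ and $b$, and let
$\theta=\rho\sigma$. The element $[b,a]$ is fixed by $\theta$, and
$\theta a=b$, $\theta^{-1}a=\sigma b$. Therefore
\[
[[b,a],a]=D^2b=2(\theta a-\theta^{-1}a).
\]
Applying powers of $\theta$ and comparing with \eqref{eq:an}, we get
$a_m=\theta^ma$ for $m\geq0$. Use this as the definition of $a_m$ for
all $m\in\bZ$, and put $c_m=[a_m,a]$, so that
$[a_l,a_m]=\theta^mc_{l-m}$. We claim that for any $n\geq0$
\begin{equation}\label{eq:claim}
\theta c_n=c_n,\qquad [c_n,a_m]=2(a_{m+n}-a_{m-n})\quad(m\in\bZ).
\end{equation}
Once the first equality is known, it is enough to check the second for
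a single $m$. The case $n=0$ is trivial and the case $n=1$ has just
been proved. Assume \eqref{eq:claim} up to some $n\geq1$.

The operators $\ad c_1$ and $\ad c_n$ act on the span of the $a_m$ as
Laurent polynomials in $\theta$, so they commute there. Hence
$w=[c_1,c_n]$ is central. It is fixed by $\theta$, and since
$\theta c_{n-1}=c_{n-1}$,
\[
\begin{split}
w=[c_1,[a_n,a_0]]&=2[a_{n+1}-a_{n-1},a_0]+2[a_n,a_1-a_{-1}]\\
 &=2(c_{n+1}-\theta^{-1}c_{n+1}).
\end{split}
\]
Add the images of this equality under
$1,\theta^{-1},\dots,\theta^{-n}$:
\[
(n+1)w=2(c_{n+1}-\theta^{-n-1}c_{n+1})=-2D(a_{n+1}+a_{-n-1}).
\]
Thus $w$ lies both in the kernel and in the image of the
diagonalizable operator $D$. So $w=0$, that is,
$\theta c_{n+1}=c_{n+1}$. Now the Jacobi identity gives
\[
[c_{n+1},a_1]=[[a_{n+1},a_0],a_1]=[c_n,a_0]+[c_1,a_{n+1}]
 =2(a_{n+2}-a_{-n}),
\]
and \eqref{eq:claim} follows for $n+1$.

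By \eqref{eq:claim}, $[a_l,a_m]=c_{l-m}$ for $l\geq m$, and the span
of the $a_m$ ($m\in\bZ$) and the $c_n$ ($n\geq1$) is invariant under
$\ad a$ and $\ad b$. As it contains $a$ and $b$, it equals $\calO$. It
is the span of $\calE$, because $Da_n=-c_n$ and
$D^2a_n=2(a_n-a_{-n})$.
\end{proof}

\begin{corollary}\label{co:iso}
If $k$ has characteristic $0$, then $\Psi$ and $\pi$ are isomorphisms,
and $\tet=\Omega\oplus\Omega'\oplus\Omega''$.
\end{corollary}
\begin{proof}
The families $\pi(\calE)$, $\varphi\pi(\calE)$, $\varphi^2\pi(\calE)$
span $\Omega$, $\Omega'$, $\Omega''$, so together they span $\tet$
(Lemma \ref{le:sum}). By Proposition \ref{pr:basis}, $\Psi$ takes them
to a basis of $\frg$. Hence they form a basis of $\tet$, $\calE$ is a
basis of $\calO$, and all the assertions follow.
\end{proof}

\section{The grading by Klein's $4$ group}

The characteristic of $k$ plays no role in this section, apart from
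being $\ne2$.

\begin{proof}[Proof of Theorem \ref{th:main}, items
\textup{(iii)} and \textup{(iv)}]
Put $v_0=u_0(t-1)$, $v_1=u_1$ and $v_2=u_2t$. From \eqref{eq:Psi},
\begin{equation}\label{eq:v}
\begin{split}
4v_0&=-x-yt+z(t-1),\\
4v_1&=\phantom{-}x+yt+z(t-1)=\Psi(X_{03}+X_{12}),\\
4v_2&=-x+yt+z(t-1)=\Psi(X_{03}-X_{12}).
\end{split}
\end{equation}
So $v_0,v_1,v_2$ have the same $k$-span as $x$, $yt$, $z(t-1)$. In
particular $\{u_0,u_1,u_2\}$ is an $\calA$-basis of $\frg$. Also
$8[v_1,v_2]=[x,yt+z(t-1)]=-8v_0$, whence, using $\varphi$,
\begin{equation}\label{eq:u}
[u_1,u_2]=-u_0t',\qquad [u_2,u_0]=-u_1t'',\qquad [u_0,u_1]=-u_2t.
\end{equation}
Therefore $V$ acts on $\frg$ by $\calA$-linear automorphisms if
$\tau_1$ and $\tau_2$ are made to multiply $(u_0,u_1,u_2)$ by the
signs $(+,-,-)$ and $(-,+,-)$. For this action $\frt=0$ and
$\frg_i=u_i\calA$. By \eqref{eq:v} and the symmetry $\varphi$, the map
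$\frac14\Psi$ is given on $P$ by
\[
\begin{aligned}
X_{02}+X_{31}&\mapsto u_0,&\quad X_{03}+X_{12}&\mapsto u_1,&\quad
X_{01}+X_{23}&\mapsto u_2,\\
X_{01}-X_{23}&\mapsto u_0t',& X_{02}-X_{31}&\mapsto u_1t'',&
X_{03}-X_{12}&\mapsto u_2t.
\end{aligned}
\]
The permutations $\tau_1$ and $\tau_2$ multiply the elements of $\tet$
in these three columns by the same signs $(+,-,-)$ and $(-,+,-)$.
Hence $\Psi$ is equivariant. The action with this property is unique,
since $\Psi$ is onto. This proves (iii).

For (iv), consider
\[
R=v_0k[t]\oplus v_1k[t]\oplus v_2k[t]
 =xk[t]\oplus ytk[t]\oplus z(t-1)k[t].
\]
By \eqref{eq:u}, $[v_1,v_2]=-v_0$, $[v_2,v_0]=v_1t$ and
$[v_0,v_1]=-v_2(t-1)$. So $R$ is a subalgebra, and it contains
$\Psi(\Omega)$ by \eqref{eq:v}. By Proposition \ref{pr:basis}, any
element of $R$ differs from a linear combination of $\psi(\calE)$ by
an element of $R\cap\sld=k\psi(a)$. Thus $R=\Psi(\Omega)$, and this is
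the span of $\psi(\calE)$. Apply $\varphi$ to get the other two
formulas. The sum is direct and equal to $\frg$, again by Proposition
\ref{pr:basis}.
\end{proof}

Together with Corollary \ref{co:iso}, this proves Theorem
\ref{th:main} in characteristic $0$.

\section{The Tetrahedron algebra in prime characteristic}

Assume now that $k$ has characteristic $p>2$. Two things remain to be
proved: that $\Psi$ is not one-to-one, and that item (ii) of Theorem
\ref{th:main} still holds. The first uses the usual cocycle of a
current algebra (see \cite{KL}).

\begin{proposition}\label{pr:kernel}
There is a nonzero element of $\Omega\cap\ker\Psi$ which is fixed by
$V$.
\end{proposition}
\begin{proof}
Expand the elements of $\calA$ as Laurent series in $t^{-1}$, and let
$\lambda:\calA\to k$ take the coefficient of $t^{2p-1}$. With
$\partial=d/dt$ we have $\lambda\partial=0$. Hence
$\omega(g,h)=\lambda\bigl(\tr((\partial g)h)\bigr)$ is an alternating
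$2$-cocycle on $\frg$: indeed $\omega(g,g)=\frac12\lambda\partial
\tr(g^2)$, and the cyclic sum of $\omega([f,g],h)$ is
$2\lambda\partial\tr([f,g]h)$. Let $\widehat\frg=\frg\oplus k$ be the
central extension with bracket
$[(g,\alpha),(h,\beta)]=([g,h],\omega(g,h))$.

Each $\Psi(X_{ij})$ has degree at most $1$ in $t$, and the brackets in
\eqref{eq:rel} have length at most $4$. So when these brackets are
evaluated at the elements $(\Psi(X_{ij}),0)$, the form $\lambda$ is
only applied to series of degree at most $3<2p-1$, and gives $0$.
Thus $X_{ij}\mapsto(\Psi(X_{ij}),0)$ defines a homomorphism
$\widehat\Psi:\tet\to\widehat\frg$ which lifts $\Psi$.

By items (iii) and (iv) of Theorem \ref{th:main}, and since $\Omega$
is $V$-invariant, $u_1$ and $u_1t^{2p-1}$ have preimages
$\xi,\eta\in\Omega$ on which $(\tau_1,\tau_2)$ acts as $(-1,1)$. Then
$[\xi,\eta]$ is fixed by $V$ and lies in $\Omega\cap\ker\Psi$. But
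$4u_1=x-z+et$ gives
$\tr((\partial u_1)u_1)=\frac1{16}\tr(ex)=-\frac14$, so
\[
\widehat\Psi([\xi,\eta])=\bigl(0,\omega(u_1,u_1t^{2p-1})\bigr)
=\bigl(0,-\tfrac14\bigr)\ne0.\qedhere
\]
\end{proof}

\begin{remark}
So Proposition \ref{pr:span} is false in characteristic $p$, and so
are Lemma 1.17 and Corollary 1.18(i) of \cite{Eld}, where Onsager's
basis is used for the algebra presented by the Dolan--Grady relations.
The subalgebra fixed by $V$ is then zero in $\frg$, but not in $\tet$.
\end{remark}

For the last result we use the Poincar\'e--Birkhoff--Witt theorem and
the Diamond Lemma \cite[Theorem 1.2]{Bergman}. The latter says that if
an associative algebra is presented by rules which replace words by
combinations of smaller words, in the degree-lexicographic order, and
all the ambiguities are resolvable, then the irreducible words form a
basis.

\begin{proposition}
$\tet=\Omega\oplus\Omega'\oplus\Omega''$, and $\pi$ is an isomorphism.
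\end{proposition}
\begin{proof}
Let $\frf$ be the Lie algebra defined by \eqref{eq:rel1} and
\eqref{eq:rel2} alone, and let $\frf_i$ be the subalgebra generated by
$S_i=\varphi^i\{X_{12},X_{03}\}$, $i=0,1,2$. The enveloping algebra of
$\frf$ is presented by the rules $s's\to ss'+[s',s]$, for $s\in S_i$,
$s'\in S_j$ and $i<j$, where $[s',s]$ is the linear combination of $s$
and $s'$ prescribed by \eqref{eq:rel2}. The only ambiguities are the
words $s_2s_1s_0$ with $s_i\in S_i$. The images of $s_0,s_1,s_2$ in
$\frg$ are linearly independent (Proposition \ref{pr:basis}) and span
a subalgebra. The three rules involved present its enveloping algebra,
so the ambiguity is resolvable by Poincar\'e--Birkhoff--Witt. Hence
the products $w_0w_1w_2$, with $w_i$ a word in $S_i$, form a basis of
the enveloping algebra of $\frf$. It follows that $\frf_i$ is free on
$S_i$, and that the sum $\frf_0+\frf_1+\frf_2$ is direct. This sum is
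$\frf$, by the proof of Lemma \ref{le:sum}.

Let $\frj_i$ be the ideal of $\frf_i$ generated by the two relators
\eqref{eq:rel3} that lie in $\frf_i$, so that
$\frf_i/\frj_i\cong\calO$. It is enough to prove that each $\frj_i$ is
an ideal of $\frf$, for then
$\tet=\frf/(\frj_0\oplus\frj_1\oplus\frj_2)=\bigoplus_i\frf_i/\frj_i$.
By symmetry, let $i=0$.

Write now $D=\ad X_{12}$, $r=D(D-2)(D+2)X_{03}$ and $f=X_{12}+X_{23}$.
By \eqref{eq:rel2}, $Df=2f$, so $(\ad f)D=(D-2)\ad f$, and
$[f,X_{03}]=(D+2)X_{03}-2X_{23}$. As $D(D-2)$ kills $X_{23}=f-X_{12}$,
\[
[f,r]=(D-2)(D-4)D[f,X_{03}]=(D-4)r,
\]
that is, $[X_{23},r]=-4r$. The permutations which preserve the
partition $\{\{1,2\},\{0,3\}\}$ now show that every $s'\in S_1\cup S_2$
takes each of the two relators in $\frf_0$ to a multiple of itself.
The ideal $\frj_0$ is spanned by the elements obtained from these
relators by repeatedly applying $\ad s$, with $s\in S_0$. Since
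$[s',[s,g]]=[[s',s],g]+[s,[s',g]]$ and $[s',s]\in ks+ks'$, an
induction gives $[s',\frj_0]\subseteq\frj_0$.
\end{proof}

The proof of Theorem \ref{th:main} is now complete.

\end{document}
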